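\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theoi}{Theorem}
\newtheorem{coroi}[theoi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\Per}{\mathcal P}
\newcommand{\h}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[Infinitesimal Torelli with simple singularities]{On the differential of the period map of even-dimensional hypersurfaces with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$ even, the period map of hypersurfaces of degree $d\ge3$ in $\PP^{n+1}$ extends to a Deligne--Mumford stack of hypersurfaces with A-D-E singularities. We prove that, modulo projective transformations, it is an immersion on the whole stack. There is no condition on the number or the type of the singular points, and the directions which smooth them are included. Cubic surfaces have to be excluded, and four further pairs $(n,d)$ are settled only under an extra hypothesis. In particular, infinitesimal Torelli holds for the minimal resolution of every surface of degree at least $5$ in $\PP^3$ with rational double points.
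\end{abstract}

\maketitle

In \cite{EM}, Eyssidieux and M\'egy study the variation of Hodge structure of even-dimensional hypersurfaces across the locus where these acquire simple singularities. They prove an infinitesimal Torelli theorem along the equisingular strata, when the degree is large compared with the total Tjurina number, and apply it to the Shafarevich conjecture. They observe that their bound is not optimal and leave aside the directions transverse to the strata. The present paper deals with both points.

We recall the setting. Let $n\ge2$ be even, and let $U\subset|\OO_{\PP^{n+1}}(d)|$ be the open set of hypersurfaces whose singularities are isolated and of type A-D-E. Let $\Gamma$ be the monodromy group of the smooth members and $\mathcal D$ their period domain. A torsion-free normal subgroup of finite index in $\Gamma$ defines a Galois covering of the locus of smooth members, with group $G$. If $U'$ is the normalization of $U$ in this covering, one puts $\wt U=[U'/G]$. The local monodromy groups being finite, the period map extends to
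\[\Per:\wt U\longrightarrow[\Gamma\backslash\mathcal D].\]
The action of $PGL(n+2)$ lifts to $\wt U$ and preserves $\Per$ \cite[\S1]{EM}. The stack $\wt U$ is not assumed smooth, and tangent spaces are Zariski tangent spaces of charts.

\begin{theoi}\label{main}
Let $n\ge2$ be even and $d\ge3$, with $(n,d)\ne(2,3)$.
\begin{enumerate}
\item If $(n,d)\notin\{(4,4),(4,5),(6,3),(8,3)\}$, then at every point of $\wt U$ the kernel of $d\Per$ is the tangent space to the $PGL(n+2)$-orbit.
\item For these four pairs, the same holds at every hypersurface whose singular scheme imposes independent conditions on forms of degree $\frac12(n+2)(d-2)-1$. This is the case when all its singular points have Coxeter number less than $d$, for instance when they are nodes.
\end{enumerate}
\end{theoi}

For quadrics and cubic surfaces $\mathcal D$ is a point and the statement is false. So Theorem \ref{main} is optimal except for the four listed pairs. For those, we show that the kernel always consists of equisingular directions, but we do not know whether the hypothesis in (2) can be removed. By comparison, the theorem of \cite{EM} concerns the restriction of $\Per$ to a stratum, and its hypothesis forces the total Tjurina number $\tau$ to be at most $d-n-2$, whereas $\tau$ can be of order $d^{n+1}$.

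\begin{coroi}\label{unram}
In case (1), the map $[PGL(n+2)\backslash\wt U]\to[\Gamma\backslash\mathcal D]$ is unramified.
\end{coroi}

\begin{coroi}\label{resol}
Let $\wt X$ be the minimal resolution of a surface of degree $d\ge5$ in $\PP^3$ with rational double points. Then the cup product map
\[H^1(\wt X,T_{\wt X})\to\operatorname{Hom}\bigl(H^0(\wt X,K_{\wt X}),H^1(\wt X,\Omega^1_{\wt X})\bigr)\]
is injective.
\end{coroi}

For smooth hypersurfaces the theorem is due to Griffiths \cite{Gr1}, and quartic surfaces and cubic fourfolds are well understood. Apart from \cite{EM}, the results that we know with singularities concern nodes and equisingular deformations. Zhao \cite{Zh} treated nodal surfaces and Wang \cite{Wa} nodal hypersurfaces of degree $d\ge n+2$. Kim and Tenie \cite[Prop.~6.1]{KT} recently treated any number of nodes outside a short list of pairs $(n,d)$. The last two papers also consider odd $n$.

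The proof has three parts. The transverse directions are detected by the periods of vanishing cycles, which give the local period map of a simple singularity (compare Looijenga \cite{Lo}). For the equisingular directions, the description of the Hodge filtration in \cite{DSW,Sa} reduces the problem to a statement of Macaulay type on the Jacobian ring. As in \cite{Wa}, this statement follows if there are no Jacobian syzygies of low degree. The available vanishing theorem \cite{DS} suffices for most $n\ge4$, but for surfaces it misses by one degree as soon as a Coxeter number reaches $d$.

The third part, which is the main one, closes this gap. We restrict the syzygies to a general plane and count them. The tools are the socle lemma of Strano and Huneke--Ulrich \cite{Str,HU}, applied to Lefschetz properties in \cite{BMMN}, and a concavity argument modelled on Davis's theorem on points in the plane \cite{Da}. For quintics the count ends in an equality, which we exclude geometrically.

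The application to uniformization also extends to the whole stack. It turns out to require only the first steps of the proof, so that the four pairs are included.

\begin{coroi}\label{stein}
Let $n\ge2$ be even, $d\ge3$ and $(n,d)\ne(2,3)$. A smooth connected projective variety with a finite morphism to $\wt U$ has a Stein universal covering.
\end{coroi}

\section{Charts of $\wt U$ and their tangent spaces}

\subsection{Notation}\label{not}
Put $\PP=\PP^{n+1}$ and $S=\C[x_0,\dots,x_{n+1}]$, and assume $d\ge3$. Fix $f\in S_d$ with $[f]\in U$, and let $X=\{f=0\}$. The partial derivatives $f_i$ generate an ideal $J$, with saturation $I$ and ideal sheaf $\J$. It defines the singular scheme $\Sigma$, of length $\tau$. We set
\[\sigma=(n+2)(d-2),\qquad c=\sigma/2=(n/2+1)d-n-2 .\]

For $p\in\Sigma$, let $W_p$ be the Weyl group of the singularity, $\h_p$ its reflection representation and $h_p$ its Coxeter number. We use the following classical facts \cite{AGV,Br}.

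The singularity has a quasi-homogeneous equation of degree $h_p$ in coordinates $z_0,\dots,z_n$, whose weights $\omega_i>0$ have sum $nh_p/2+1$. Its Milnor algebra vanishes in degrees greater than $h_p-2$. The base of the miniversal deformation is $\h_p/W_p$. The pull-back of this deformation to $\h_p$ has an equation $\varphi_p(z,v)$ which is quasi-homogeneous of degree $h_p$ when $v$ has weight $1$. The fibre over $v$ is smooth if $v$ lies on no mirror, and has a single node if $v$ lies on exactly one. Off the mirrors the vanishing homology is a constant local system. As $n$ is even, its intersection form is definite and $W_p$ acts on it by the reflection representation.

We write $\h=\bigoplus_p\h_p$ and $W=\prod_pW_p$.

\subsection{The chart at $f$}
We work on the affine cone over $U$, so that $GL(n+2)$ replaces $PGL(n+2)$. Let $B\subset S_d$ be a small ball around $f$, and $B^\circ\subset B$ the locus of smooth hypersurfaces. Versality gives a map $\lambda:B\to\h/W$. Its differential at $f$ is the evaluation $S_d\to H^0(\OO_\Sigma(d))$, whose kernel is $I_d$. We do not assume that it is surjective. Put
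\[\wt B=B\times_{\h/W}\h,\qquad o=(f,0)\in\wt B .\]

\begin{prop}\label{chart}
The space $\wt B$ is normal, $[\wt B/W]$ is the pull-back of $\wt U$ to $B$, and $T_o\wt B=I_d\oplus\h$. The tangent space to the orbit of $o$ is $J_d\oplus0$.
\end{prop}

\begin{proof}
The space $\wt B$ is finite and flat over $B$, hence Cohen--Macaulay, and it is \'etale over $B^\circ$. At a hypersurface with a single node, $\lambda$ is transverse to the discriminant, since some form of degree $d$ does not vanish at the node. So $\wt B$ is smooth above such a point. The remaining points of $B$ form a subset of codimension at least $2$, and Serre's criterion shows that $\wt B$ is normal.

As $o$ is the only point above $f$, the $W$-covering of $B^\circ$ induced by $\wt B$ is connected. The monodromy representation of $\pi_1(B^\circ)$ factors through $W$, and $W$ acts faithfully because the vanishing lattice is definite. Hence $\wt B$ is the normalization of $B$ in the covering defined by the kernel of the local monodromy. A torsion-free subgroup of $\Gamma$ meets $W$ trivially, so this is also the local description of $U'$.

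The map $\h\to\h/W$ has zero differential at $0$, which gives $T_o\wt B$. Finally, $\lambda$ vanishes on the orbit of $f$, whose tangent space is $J_d$.
\end{proof}

We still write $\Per:\wt B\to\mathcal D$ for the period map. It is holomorphic even if $\wt B$ is singular. Indeed it extends to a resolution of $\wt B$, and is constant on the compact connected fibres of that resolution \cite{Gr2}.

\section{The differential of the extended period map}

\subsection{The Hodge filtration of $\PP-X$}
Let $\Omega$ be the standard generator of $\Omega^{n+1}_\PP(n+2)$. The next statement is essentially \cite[Thm.~2.2]{DSW}. We recall the argument.

\begin{prop}\label{hodge}
(a) One has $H^1(\PP,\J(c))=0$.

(b) Let $0\le q\le n/2$ and $A\in S_{(q+1)d-n-2}$, with $A\in I$ if $q=n/2$. If the class of $A\Omega/f^{q+1}$ lies in $F^{n+2-q}H^{n+1}(\PP-X)$, then $A\in J$.
\end{prop}

\begin{proof}
Let $F_\bullet$ be the Hodge filtration of $\OO_\PP(*X)$. Near $p\in\Sigma$, with quasi-homogeneous equation $\varphi$, Saito's formula \cite[Thm.~0.7]{Sa} reads
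\[F_k=\sum_{i=0}^k\operatorname{Diff}^{\le k-i}\cdot\bigl(\OO^{\ge i+1}\varphi^{-i-1}\bigr),\]
where $\OO^{\ge\beta}$ is generated by the monomials $z^\nu$ with $\sum(\nu_l+1)\omega_l\ge\beta h_p$. By \ref{not}, $\OO^{\ge i+1}=\OO$ for $i<n/2$, and $\OO^{\ge n/2+1}\subset\J$. Therefore
\[F_k=\OO((k+1)X)\quad(0\le k<n/2),\qquad F_{n/2}=\J\cdot\OO((n/2+1)X).\]

Let $\mathcal K_q$ be the subcomplex of the de Rham complex whose term of degree $i$ is $\Omega^i\otimes F_{q+i-n-1}$. By strictness, its hypercohomology maps isomorphically onto $F^{n+1-q}H^\bullet(\PP-X)$. For $q\le n/2$, Bott's theorem shows that all its terms are acyclic, except possibly the last term $\J(c)$ of $\mathcal K_{n/2}$. Thus $H^1(\J(c))$ embeds in $H^{n+2}(\PP-X)=0$, which is (a).

In (b), we obtain $A\Omega/f^{q+1}=A'\Omega/f^q+d\eta$ with $\eta\in H^0(\Omega^n(qX))$, where $A'$ and $\eta$ are zero if $q=0$. Comparing the poles of order $q+1$ gives $A\in J$.
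\end{proof}

Let $N$ be the first homology module of the Koszul complex of the $f_i$, graded so that a relation $\sum a_if_i=0$ has degree $\deg a_i+d-1$. The higher homology modules vanish, since $\Sigma$ is finite. By duality, $\dim N_m=h^1(\J(\sigma-m))$; see \cite[Thm.~3.1]{Di} or \cite[\S3.2]{EM}. As $h^1(\J(t))$ is non-increasing in $t$, part (a) gives
\begin{equation}\label{van}
N_m=0\qquad\text{for }m\le c .
\end{equation}
The theorem of Dimca and Saito \cite[Thm.~9]{DS} is slightly stronger. With our grading, and $h=\max_ph_p$, it reads
\begin{equation}\label{vanDS}
N_m=0\qquad\text{for }m<c+d/h .
\end{equation}
We use \eqref{vanDS} only for the last sentence of Theorem \ref{main}.

\subsection{Periods of rational forms}
For $b\in\wt B$, let $X_b=\{f_b=0\}$ be the corresponding hypersurface. Where $X_b$ is smooth, the spaces $H^{n+1}(\PP-X_b,\C)$ form a constant local system $V$, which is the primitive cohomology twisted by $(-1)$. The point $\Per(b)$ is a Hodge filtration $F_b^\bullet$ of weight $n+2$ on $V$, defined for all $b\in\wt B$.

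A cycle of $\PP-X$ avoids $X_b$ for $b$ near $o$. This gives a map
\[\iota^*:V\to H^{n+1}(\PP-X,\C).\]
It is the transpose of the specialization map $H^n(X)/H^n(\PP)\to H^n(X_b)/H^n(\PP)$. Specialization is a morphism of Hodge structures to the limit, and its image is the orthogonal of the vanishing cycles \cite[\S2.2]{EM}. Consequently $\iota^*F_o^k\subset F^k$. Moreover $V^\vee$ is spanned by the cycles of $\PP-X$ and the tubes $T(\gamma)$ over the vanishing cycles $\gamma$.

Each reflection in $W$ fixes $o$, and so is an automorphism of the Hodge structure $F_o^\bullet$. Its $(-1)$-eigenline is therefore of type $(n/2+1,n/2+1)$, and
\begin{equation}\label{orth}
F_o^{n/2+2}\text{ has zero periods on all the }T(\gamma).
\end{equation}

For $1\le q\le n/2$ and $A\in S_{qd-n-2}$, put $s_A(b)=[A\Omega/f_b^q]\in V$ when $X_b$ is smooth. This class lies in $F_b^{n+2-q}$.

\begin{lem}\label{periods}
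The map $s_A$ extends holomorphically to $\wt B$. For $(g,v)\in T_o\wt B$:

(a) $\iota^*ds_A(g,v)=-q\,[gA\Omega/f^{q+1}]$.

(b) If $q=n/2$, and if $A(p)\ne0$ and $v_p\ne0$ for some $p\in\Sigma$, then $ds_A(g,v)$ has a non-zero period on some $T(\gamma)$.
\end{lem}

\begin{proof}
The periods on cycles of $\PP-X$ are holomorphic functions on $B$, and (a) follows by differentiation under the integral sign.

Near $p$, versality provides coordinates depending on $b\in B$ in which our form is $\psi(z,b)\,dz/\varphi_p^q$. Here $\psi$ is holomorphic, and $\psi(0,f)\ne0$ if $A(p)\ne0$. We now treat $b\in B$ and $v\in\h_p$ as independent variables. For $v$ small and off the mirrors, put
\[\Pi_\gamma(b,v)=\int_{T(\gamma)}\frac{\psi(z,b)\,dz}{\varphi_p(z,v)^q}.\]
Near a point lying on exactly one mirror, of equation $\epsilon=0$, the family has the local form $\sum z_i^2=\epsilon^2$. The period on the cycle which vanishes there is $\epsilon^{n+1-2q}$ times a holomorphic function, and this function is non-zero at $\epsilon=0$ if $\psi$ is non-zero at the node. The periods on the orthogonal cycles are holomorphic. Since $n+1-2q>0$, the theorems of Riemann and Hartogs extend $\Pi_\gamma$ to a neighbourhood of $(f,0)$ in $B\times\h_p$. Hence $s_A$ extends, and $ds_A$ can be computed from the $\Pi_\gamma$.

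Together, the $\Pi_\gamma$ form a $W_p$-equivariant map $\Pi$ with values in the reflection representation. So $\Pi(b,0)=0$, and $d\Pi(g,v)$ depends only on $v_p$. Let $q=n/2$. Then $dz/\varphi_p^q$ has weight $1$. Rescaling $z$, we find for $v$ off the mirrors
\[\lim_{t\to0^+}t^{-1}\Pi_\gamma(f,tv)=\psi(0,f)\int_{T(\gamma)}\frac{dz}{\varphi_p(z,v)^{n/2}} .\]
The integrals on the right define a map which is holomorphic on $\h_p$ and homogeneous of degree $1$, hence linear. It is non-zero by the computation at a node. It is also equivariant, and $\h_p$ is irreducible, so it is injective. This proves (b).
\end{proof}

\subsection{The kernel of the differential}

\begin{prop}\label{kernel}
Assume $(n,d)\ne(2,3)$, and let $(g,v)\in\ker d\Per_o$. Then $v=0$, and $g\,S_{qd-n-2}\subset J$ for $1\le q\le n/2$.
\end{prop}

\begin{proof}
The map $s_A$ is a section of the pull-back by $\Per$ of the tautological bundle $F^{n+2-q}$. Hence $ds_A(g,v)\in F_o^{n+2-q}$. Since $g\in I$, Lemma \ref{periods}(a) and Proposition \ref{hodge}(b) give $gA\in J$.

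Our assumption means that $nd/2-n-2\ge0$. For $q=n/2$ we can thus choose $A$ vanishing at no point of $\Sigma$. Then \eqref{orth} and Lemma \ref{periods}(b) give $v=0$.
\end{proof}

\section{Macaulay's theorem with simple singularities}

\subsection{Socle and Koszul homology}
The socle of a graded module is the submodule killed by all the variables.

\begin{lem}\label{easy}
Let $g\in S_d$ and $0\le k\le c-d$, with $gS_k\subset J$. If $N_m=0$ for all $m\le d+k+1$, then $g\in J$.
\end{lem}

\begin{proof}
Otherwise some multiple of $g$ is a non-zero socle element of $S/J$, of degree $m\le d+k-1$. The Koszul complex $K$ of the $f_i$ has only the homology modules $S/J$ and $N$. So there is an exact sequence
\[H_{n+2}(K\otimes\C)\to\Tor_{n+2}(S/J,\C)\to\Tor_n(N,\C).\]
In degree $m+n+2$, the middle term is the socle of $S/J$ in degree $m$. The first term vanishes in this degree because $m\ne\sigma$. The last one is a subquotient of $\bigwedge^nS_1\otimes N_{m+2}=0$. This is a contradiction.
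\end{proof}

For surfaces and $k=d-4$, the lemma would require $N_{c+1}=0$, which can fail. The conclusion nevertheless holds.

\begin{prop}\label{surf}
Let $n=2$, $d\ge4$ and $g\in S_d$. If $gS_{d-4}\subset J$, then $g\in J$.
\end{prop}

The case $d=4$ is trivial. The rest of this section is devoted to $d\ge5$.

\subsection{Two lemmas on relations}
Let $R$ be a polynomial ring over $\C$ in at least three variables $x_i$, and $\mathfrak a$ the ideal generated by forms $\phi=(\phi_1,\dots,\phi_s)$. The total degree of a relation $b\cdot\phi=0$ is the common degree of its terms $b_l\phi_l$. The rank of a set of relations is taken over the fraction field. A set of rank at most one consists of polynomial multiples of a single relation.

\begin{lem}\label{rank2}
Let $u$ represent a non-zero socle element of $R/\mathfrak a$, and write $x_iu=b_i\cdot\phi$. Then the relations $x_ib_j-x_jb_i$, of total degree $\deg u+2$, have rank at least $2$.
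\end{lem}

\begin{proof}
Suppose that $x_ib_j-x_jb_i=c_{ij}\,b$ for a single relation $b$. The Koszul complex of the variables is exact at the relevant place, so we may write $c_{ij}=x_ic_j-x_jc_i$. By exactness again, $b_i-c_ib=x_ib'$ for some $b'$. Then $u=b'\cdot\phi\in\mathfrak a$, which is absurd.
\end{proof}

The following is a form of the socle lemma of \cite{Str,HU}.

\begin{lem}\label{lift}
Let $\ell$ be a general linear form. Suppose that some relation of total degree $m$ between the $\phi_l$ modulo $\ell$ does not lift to $R$. Then $R/(\mathfrak a,\ell)$ has a non-zero socle element of degree at most $m-1$.
\end{lem}

\begin{proof}
Let $T=R/\mathfrak a$ and $K_i=\ker(\ell^{m-i}:T_i\to T_m)$ for $i\le m$. The hypothesis gives $K_{m-1}\ne0$, and $K_m=0$. As $\ell$ is general, any $u\in K_i$ can be varied holomorphically with $\ell$. For $i<m$, differentiating $\ell^{m-i}u=0$ in the direction of a linear form $x$ gives
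\[\ell^{m-i-1}\bigl((m-i)xu+\ell u'\bigr)=0 .\]
So $xu\in K_{i+1}+\ell T$. The image of $\bigoplus K_i$ in $T/\ell T$ is thus a submodule concentrated in degrees at most $m-1$. It is non-zero, as one sees by dividing a non-zero element of $K_{m-1}$ by the highest possible power of $\ell$. Its part of top degree lies in the socle.
\end{proof}

\subsection{Restriction to a general plane}
From now on $n=2$, and we put
\[e=d-1\ge4,\qquad r=\lfloor e/2\rfloor .\]
We assume, for a contradiction, that $g\in S_{e+1}$ satisfies $gS_{e-3}\subset J$ and $g\notin J$. Define graded modules $Z$ and $M$ by
\[Z_t=\Bigl\{a\in S_t^4:\sum a_if_i=0\Bigr\},\qquad M_t=\Bigl\{(a,G)\in S_t^4\oplus S_{t-1}:\sum a_if_i=Gg\Bigr\}.\]
Here $c=2e-2$, so \eqref{van} says that $Z_t=0$ for $t\le e-2$. Hence $M_0=M_1=0$ and $M_{e-2}\simeq S_{e-3}$. Let $j$ be the minimum of $r$ and the initial degree of $M$, so that $2\le j\le r$. We claim that
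\begin{equation}\label{dims}
\dim M_{e-2}=\binom e3,\qquad\dim M_{e-1-j}\le\binom{e+2-2j}3 .
\end{equation}
Only the inequality needs a proof. If $M_j=0$, then $j=r$ and $M_{e-1-j}=0$. Otherwise take $0\ne(a,G)\in M_j$. Its entries are coprime, by minimality of $j$. For $(a',G')\in M_{e-1-j}$ we have $G'a-Ga'\in Z_{e-2}=0$. So $(a',G')$ is a multiple of $(a,G)$ by a form of degree $e-1-2j$.

Let $H=\{\ell=0\}$ be a general plane and $S'=S/\ell$. Define $Z'$ and $M'$ in the same way from the restrictions $\bar f_i$ and $\bar g$. They are the modules of sections of vector bundles $\mathcal E$ and $\mathcal F$ on $H$, with
\[\mathcal F=\ker\bigl(\OO^4\oplus\OO(-1)\to\OO(e)\bigr),\qquad\mathcal E=\ker\bigl(\mathcal F\to\OO(-1)\bigr).\]
The projection $M'_t\to S'_{t-1}$ is onto for $t\ge e-2$, and
\begin{equation}\label{restr}
\dim M_t-\dim M_{t-1}\le\dim M'_t .
\end{equation}

The $\bar f_i$ have no common zero, so their Koszul complex is exact in homological degrees at least $2$. A section of $\bigwedge^2\mathcal E(t)$ is a $2$-cycle of this complex, hence the boundary of an element of $\bigwedge^3\C^4\otimes S'_{t-e}$. We will use this in the following form.
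\begin{itemize}
\item[(K)] If $\bigwedge^2\mathcal E(t)$ has a non-zero section, then $t\ge e$. If $t=e$, this section lies in $\bigwedge^2\Theta\otimes S'_e$ for some hyperplane $\Theta\subset\C^4$.
\end{itemize}

\begin{lem}\label{plane}
(a) One has $Z'_t=0$ for $t<r$, and $M'_1=0$.

(b) One has $\dim Z'_{e-1}-\dim Z'_{e-2}=e$.
\end{lem}

\begin{proof}
(a) Let $\bar J=(\bar f_0,\dots,\bar f_3)$, and suppose that $S'/\bar J$ has a non-zero socle element of degree $m$. In Lemma \ref{rank2}, the $b_i$ have degree $m+1-e$. The exterior product of two distinct relations $x_ib_j-x_jb_i$ is, up to sign, a variable times
\[x_1\,b_2\wedge b_3+x_2\,b_3\wedge b_1+x_3\,b_1\wedge b_2 .\]
This is therefore a non-zero section of $\bigwedge^2\mathcal E(2m+3-2e)$, and (K) gives $2m\ge3e-3$.

If $Z'_t\ne0$ with $t\le e-2$, its elements do not lift. Lemma \ref{lift} then gives a socle element with $m\le t+e-1$, whence $2t\ge e-1$ and $t\ge r$. In particular $Z'_1=0$.

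If $M'_1\ne0$, it follows that $\bar g\in\bar J$. Since $M_1=0$, Lemma \ref{lift} applied to $(J,g)$ gives a socle element of $S'/\bar J$ with $m\le e$. This is impossible for $e\ge4$.

(b) After a linear substitution, we may assume that $A=S'/(\bar f_1,\bar f_2,\bar f_3)$ is Artinian. It is Gorenstein with socle in degree $3e-3$. For $t<e$, the space $Z'_t$ is the kernel of $\bar f_0:A_t=S'_t\to A_{t+e}$. The maps for $t=e-2$ and $t=e-1$ are transposes of each other, and so have the same rank. Finally $\dim S'_{e-1}-\dim S'_{e-2}=e$.
\end{proof}

For $t\ge0$, let $\rho(t)$ be the rank of $M'_t$, which is non-decreasing in $t$. Put
\[\Phi(t)=\dim M'_t-\dim M'_{t-1},\qquad\delta(t)=2t+1-\Phi(t),\]
\[\mu(t)=\sum_{i=0}^t\delta(i)=(t+1)^2-\dim M'_t .\]
The number $\Phi(t)$ is the dimension of the restriction of $M'_t$ to a general line $L\subset H$. This has two consequences.

First, multiply by a linear form vanishing at a general point of $L$, and evaluate at that point. One gets $\Phi(t+1)-\Phi(t)\ge\rho(t+1)$, that is,
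\begin{equation}\label{conc}
\delta(t)\ge\delta(t+1)+\rho(t+1)-2 .
\end{equation}

Second, suppose $\rho(t)=2$. Let $\mathcal S\subset\mathcal F$ be the saturated subsheaf of rank $2$ generically spanned by $M'_t$, and write $\det\mathcal S=\OO(-s)$. As $\mathcal S(t)|_L$ is generically generated by its sections,
\begin{equation}\label{line}
\Phi(t)\le h^0(\mathcal S(t)|_L)=2t+2-s .
\end{equation}
The same reasoning applies with $Z'$ in place of $M'$.

\begin{lem}\label{delta}
One has $\delta(1)=3$ and $\delta(e-1)=0$. Let $0\le t\le e-2$.

(a) If $\rho(t+1)\le1$, then $\delta(t)\ge\min(2t+1,t+j)$.

(b) If $\rho(t+1)=2$, then $\delta(t)\ge r$.

(c) If $\rho(t+1)\ge3$, then $\delta(t)\ge e-1-t$. In case of equality, $\rho(e-1)=3$ and $\delta(i)=e-1-i$ for $t\le i\le e-1$.
\end{lem}

\begin{proof}
Lemma \ref{plane} gives $\Phi(1)=0$ and $\Phi(e-1)=(e-1)+e$, whence the first assertion.

(a) By Lemmas \ref{rank2} and \ref{lift}, every element of $M'$ of degree at most $t$ lifts to $M$. If these elements are not all zero, they are the multiples of a single one, whose degree is then at least $j$. So $\Phi(t)\le\max(0,t-j+1)$.

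(b) By \eqref{conc} and \eqref{line}, $\delta(t)\ge\delta(t+1)\ge s-1$, where $\mathcal S$ is now spanned by $M'_{t+1}$. If $\mathcal S\subset\mathcal E$, then $s\ge e$ by (K). Otherwise the map $(a,G)\wedge(a',G')\mapsto G'a-Ga'$ sends $\det\mathcal S$ non-trivially to $\mathcal E(-1)$, so that $Z'_{s-1}\ne0$. In both cases $s-1\ge r$.

(c) Apply \eqref{conc} at $t,t+1,\dots,e-2$.
\end{proof}

The case of equality in (c) has a geometric meaning.

\begin{lem}\label{curve}
Suppose $\rho(e-1)=3$. There are coordinates $x,y,z,w$ on $\PP^3$ with the following property. Let $Y$ be the purely one-dimensional part of the scheme $\{f_x=f_y=f_z=0\}$. Then
\[\deg Y=e^2-\mu(e-2),\qquad e\deg Y\le\tau\le(2e^3+e)/3 .\]
In particular $\mu(e-2)\ge(e^2-1)/3$.
\end{lem}

\begin{proof}
Since $M'_{e-1}$ maps onto $S'_{e-2}$, the rank of $Z'_{e-1}$ is at most $2$. On the other hand, some multiple of $g$ is a non-zero socle element of $S/J$ of degree at most $2e-3$. By Lemma \ref{rank2}, $Z_{e-1}$ contains two independent relations $a,a'$. So $Z'_{e-1}$ spans a saturated subsheaf $\mathcal S\subset\mathcal E$ of rank $2$, with determinant $\OO(-s)$. Lemma \ref{plane}(b) and the analogue of \eqref{line} give $e\le2e-s$. By (K), $s=e$ and $\mathcal S\subset\Theta_H\otimes\OO$ for a hyperplane $\Theta_H\subset\C^4$.

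This hyperplane does not depend on $H$. Otherwise, for general $H$ and $H'$, the span of the values of $a$ and $a'$ would be $\Theta_H\cap\Theta_{H'}$ at the general point of the line $H\cap H'$. Being constant on general lines, this span would be constant. Then $a$ and $a'$ would be independent relations between only two non-zero forms, which is absurd.

Choose coordinates in which $\Theta$ is spanned by $\partial_x,\partial_y,\partial_z$. The scheme $\{f_x=f_y=f_z=0\}$ has dimension at most one, because $f_w$ cuts out $\Sigma$ on it. Take a basis $\phi_0,\phi_1,\phi_2$ of $\langle\bar f_x,\bar f_y,\bar f_z\rangle$ with $\phi_1,\phi_2$ coprime. Then $\mathfrak q=(\phi_1,\phi_2):\phi_0$ is the saturated ideal of a finite scheme of length $e^2-\deg Y$, and $Z'_t\simeq\mathfrak q_t$ for $t<e$. By Lemma \ref{plane}(b), the Hilbert function of $S'/\mathfrak q$ has the same value at $e-2$ and $e-1$. It has therefore reached its final value, and
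\[e^2-\deg Y=\binom e2-\dim Z'_{e-2}=\mu(e-2).\]

The form $f_w$ is a non-zero-divisor on $Y$, and $Y\cap\{f_w=0\}\subset\Sigma$. Hence $e\deg Y\le\tau$. Finally, Proposition \ref{hodge}(a) and $Z_{e-2}=0$ give
\[\tau\le\dim(S/J)_{2e-2}=\binom{2e+1}3-4\binom{e+1}3=\frac{2e^3+e}3 .\qedhere\]
\end{proof}

\subsection{Counting the relations}
From \eqref{dims} and \eqref{restr} we get
\[\sum_{t=e-j}^{e-2}\mu(t)\le\binom{e+2-2j}3+\sum_{t=e-j}^{e-2}(t+1)^2-\binom e3=j(j-1)\Bigl(e-j+\frac12\Bigr).\]
The sum has $j-1$ terms, and the numbers $\binom{e-t}2$ add up to $\binom{j+1}3$ over the same range. So there is an integer $t$ with $e-j\le t\le e-2$ and
\begin{equation}\label{key}
\mu(t)+\binom{e-t}2\le\Lambda:=j\Bigl(e+\frac23-\frac56j\Bigr).
\end{equation}
Fix such a $t$, and put $\delta_0(i)=\min(2i+1,\,i+j,\,r,\,e-i)$.

\smallskip\noindent\emph{First case: $\delta(i)\ge\delta_0(i)$ for all $0\le i\le t$.}
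Since $\binom{e-t}2=\sum_{i=t+1}^{e-1}(e-i)$, we have
\[\mu(t)+\binom{e-t}2\ge\sum_{i=0}^{e-1}\delta_0(i)\ge re-\binom r2-\Delta,\]
where $\Delta=\sum_{i\ge0}\max\bigl(0,\,r-\min(2i+1,i+j)\bigr)$. As $e\ge2r$ and $j\le r$, it follows that
\begin{equation}\label{excess}
\mu(t)+\binom{e-t}2-\Lambda\ge2r(r-j)-\binom r2-\Delta-\frac23j+\frac56j^2 .
\end{equation}

If $2j<r$, we use $\Delta\le\binom r2$. The right side of \eqref{excess} is then at least $r(r-2j)+r-\frac23j$, which is positive.

If $2j\ge r$, the terms of $\Delta$ with $i\ge j$ vanish, so $\Delta\le\sum_i\max(0,r-2i-1)\le r^2/4$. With $r^2/4$ in place of $\Delta$, the right side of \eqref{excess} is decreasing in $j$ for $j\le r$, and equals $r(r-2)/12$ at $j=r$. This is positive for $r\ge3$. For $r=2$ it is zero, but then \eqref{excess} is strict, because $t\ge2$ and $\delta(1)=3>\delta_0(1)$.

In every case this contradicts \eqref{key}.

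\smallskip\noindent\emph{Second case: $\delta(i)<\delta_0(i)$ for some $0\le i\le t$.}
Then $i$ falls under the case of equality in Lemma \ref{delta}(c). So Lemma \ref{curve} applies, and $\mu(t)=\mu(e-2)-\binom{e-1-t}2$. Hence
\[\mu(t)+\binom{e-t}2\ge\mu(e-2)+1\ge\frac{e^2+2}3 .\]
On the other hand, $\Lambda$ is increasing in $j$ for $j\le e/2$, so $\Lambda\le\frac7{24}e^2+\frac e3$. Thus \eqref{key} yields $(e-4)^2\le0$.

This proves Proposition \ref{surf} for $d\ge6$. For $d=5$ it leaves only the case $\mu(2)=5$, in which Lemma \ref{curve} gives
\begin{equation}\label{eleven}
\deg Y=11,\qquad\tau=44,\qquad\Sigma=Y\cap\{f_w=0\}\ \text{ as schemes}.
\end{equation}

\subsection{The case of quintics}
We show that \eqref{eleven} is impossible by intersecting with the plane $\{w=0\}$. Write
\[C=X\cap\{w=0\}=C_1+\sum m_iD_i,\]
where $C_1$ is the part of multiplicity one, and the $D_i$ are irreducible with $m_i\ge2$.

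The components of $Y$ contained in $\{w=0\}$ are the $D_i$. In the chart $z=1$, Euler's relation gives $f_z\equiv5f-wf_w$ modulo $(f_x,f_y)$. At a general point of $D_i$ we have $f_w\ne0$. If $\xi$ is a local equation of $D_i$ in the plane, the ideal $(f_x,f_y,f_z)$ at this point is therefore $(w,\xi^{m_i-1})$. Let $Y_0$ be the cycle formed by the other components of $Y$. Then
\begin{equation}\label{degY}
11=\sum(m_i-1)\deg D_i+\sum_pi_p,\qquad i_p=(Y_0\cdot\{w=0\})_p .
\end{equation}

\begin{lem}\label{local}
Every point $p$ with $i_p>0$ is of one of the following types.
\begin{itemize}
\item[(i)] $p$ is a node of $C_1$, and $i_p=1$.
\item[(ii)] $p$ is an ordinary cusp of $C_1$, and $i_p=2$.
\item[(iii)] $p\in C_1\cap D_i$ for some $i$, and $i_p=m_i$.
\item[(iv)] $p$ is a smooth point of some $D_i$ with $m_i=2$, the restriction $f_w|_{D_i}$ vanishes to order $2$ at $p$, and $i_p=1$.
\end{itemize}
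Moreover $f_w(p)=0$ in all cases.
\end{lem}

\begin{proof}
On a component of $Y_0$ with its reduced structure, $f/w^5$ is a constant $\kappa$, and $f_w=5\kappa w^4$. So $f_w(p)=0$ and $p\in\Sigma$.

Work near $p$ in the chart $z=1$, and let $\mathcal I$ be the ideal of $Y$. It contains $(f_x,f_y)$. By \eqref{eleven}, the colength of $\mathcal I+(f_w)$ is the Tjurina number of $X$ at $p$. This equals the Milnor number, which is the colength of $(f_x,f_y,f_w)$. Since $f_w$ is a non-zero-divisor modulo $\mathcal I$, Nakayama's lemma gives $\mathcal I=(f_x,f_y)$. In particular $5f-wf_w\in(f_x,f_y)$. So there is a vector field $\theta$ with
\[\theta w=w,\qquad\theta f=5f .\]
It vanishes at $p$, since it is tangent to $X$ and $p$ is an isolated singular point. The semisimple part of $\theta$ satisfies the same equations. We may thus choose formal coordinates $x,y,w$, with complex weights $\alpha,\beta,1$, in which $f$ is homogeneous of weight $5$. Coordinate changes that keep $w$ do not affect the ideal $(f_x,f_y)$. Nor do they affect $f_w|_{D_i}$, because $df=f_w\,dw$ along $D_i$.

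Let $Q$ be the quadratic part of $f|_{w=0}$.

\emph{$Q$ has rank $2$.} Then $p$ is a node of $C$, and $Y$ is smooth and transverse to $\{w=0\}$. This is type (i).

\emph{$Q$ has rank $1$.} We may assume that $Q=x^2$ and, completing the square, that $f=x^2+k(y,w)$ with $k$ of weight $5$. Since the singularity is simple, $k$ has order at most $3$. It thus contains one of the monomials $yw$, $yw^2$, $y^3$, $y^2w$, and $\beta$ is $4$, $3$, $5/3$ or $2$ accordingly. In the first two cases $k_y$ is a non-zero multiple of a power of $w$, so $Y\subset\{w=0\}$ near $p$, which is excluded. In the other two we may write
\[f=x^2+y^3+bw^5\qquad\text{or}\qquad f=x^2+y^2w+bw^5 .\]
Then $\mathcal I=(x,y^2)$ or $\mathcal I=(x,yw)$. These are types (ii) and (iv).

\emph{$Q=0$.} The quadratic part of $f$ is non-zero and of weight $5$, so we may take it to be $xw$, with $\alpha=4$. As $f$ is not singular along the $y$-axis, it contains a monomial $y^l$, $y^lx$ or $y^lw$. Hence $\beta$ is real and positive, and
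\[f=x(w+ay^m)+k(y,w).\]
Here $a\ne0$, since $Y\not\subset\{w=0\}$ near $p$. So $\beta=1/m$ with $m\ge2$, and $k$ is a quintic form in $w$ and $y^m$. Changing $x$, we reduce to $k=bw^5$. Now $C=\{xy^m=0\}$ and $\mathcal I=(w+ay^m,\,xy^{m-1})$. Thus $Y_0=\{x=w+ay^m=0\}$ and $i_p=m$. This is type (iii).
\end{proof}

Let $k=\deg C_1$. The points of types (i) and (ii) contribute at most $\binom k2$ to \eqref{degY}. By B\'ezout's theorem, it suffices to check this bound for an irreducible curve. For $k\le4$ it follows from the genus formula. An irreducible quintic violating it would have six cusps, or five cusps and a node, and no other singularity. Its dual would then be a conic or a rational cubic, whose own dual has degree at most $4$.

The points of type (iii) contribute at most $k(5-k)$. Since $f_w$ has $4\deg D_i$ zeros on $D_i$, those of type (iv) contribute at most $2d_2$, where $d_2$ is the total degree of the components of multiplicity $2$. The right side of \eqref{degY} is therefore at most
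\[\sum(m_i-1)\deg D_i+\binom k2+k(5-k)+2d_2 .\]
For $k=5,2,1,0$ this is at most $10,9,10,6$ respectively, and $k=4$ does not occur.

For $k=3$ we have $C=C_1+2D$ with $D$ a line. Let $n_3$ and $n_4$ be the numbers of points of types (iii) and (iv). Then $n_3\le3$ and $n_3+2n_4\le4$, so $2n_3+n_4\le6$. The right side of \eqref{degY} is at most $1+3+6=10$.

In all cases \eqref{degY} fails. This completes the proof of Proposition \ref{surf}.\qed

\section{The infinitesimal Torelli theorem on $\wt U$}

\subsection{Proof of Theorem \ref{main}}
The period map is constant on orbits, so $\ker d\Per_o$ contains $J_d\oplus0$. Conversely, let $(g,v)\in\ker d\Per_o$. By Proposition \ref{kernel}, $v=0$ and $gS_{qd-n-2}\subset J$ for $1\le q\le n/2$. By Proposition \ref{chart}, it remains to show that $g\in J$.

If $n=2$, this is Proposition \ref{surf}. If $(n,d)=(4,3)$, take $q=2$, so that $qd-n-2=0$.

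Suppose that $n\ge4$ and $(n/2-1)d\ge n+2$. Take $q=n/2-1$ and $k=qd-n-2\ge0$. Then $d+k+1=c-d+1\le c$, and we conclude by \eqref{van} and Lemma \ref{easy}.

The pairs not yet covered are exactly $(4,4)$, $(4,5)$, $(6,3)$ and $(8,3)$. For these, take $q=n/2$ and $k=c-d$. The hypothesis of (2) is $h^1(\J(c-1))=0$, that is, $N_{c+1}=0$, and Lemma \ref{easy} applies again. By \eqref{vanDS}, this hypothesis holds when $h<d$.\qed

\subsection{Proof of Corollaries \ref{unram} and \ref{resol}}
Since $d\le c$, \eqref{van} shows that there is no linear relation between the $f_i$. So $PGL(n+2)$ acts with finite stabilizers, and Corollary \ref{unram} is a restatement of the theorem.

Now let $n=2$ and $d\ge5$. The family of surfaces over $\wt B$ has a simultaneous resolution with central fibre $\wt X$ \cite{Br}. Every small deformation of $X$ is again a surface in $\PP^3$. By Burns and Wahl \cite[\S2]{BW}, the deformation space of $\wt X$ is obtained from that of $X$ by the base change $\h\to\h/W$. The Kodaira--Spencer map $T_o\wt B\to H^1(T_{\wt X})$ is therefore onto, and it kills $J_d\oplus0$. Its composite with the cup product map is $d\Per_o$ \cite{Gr2}, whose kernel is exactly $J_d\oplus0$. So the cup product map is injective.\qed

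\section{Application to the universal covering}

We prove Corollary \ref{stein}. By \cite[\S5.1]{EM}, a smooth projective variety which is finite over $\wt U$ has a Stein universal covering, unless it contains a curve on which the monodromy is finite. Suppose that there is such a curve. After normalization and a finite covering, we obtain a smooth complete curve $C\to\wt U$, non-constant in $U$, on which the local system $V$ is constant.

Let $q$ be the least integer with $qd\ge n+2$. Then $q\le n/2$ and $qd-n-2\le d-1$. Choose a point of $C$, lying over some $[f]$, and a form $A\in S_{qd-n-2}$ outside the Jacobian ideal of $f$. The class $s_A$ is homogeneous of degree $-q$ in the equation of the hypersurface. By Lemma \ref{periods}, it defines a holomorphic section of $V\otimes\OO(-q)|_C$, and this section must vanish identically. But at the chosen point $\iota^*s_A=[A\Omega/f^q]$, which is non-zero by Proposition \ref{hodge}(b). This contradiction proves the corollary.\qed

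\end{document}
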